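# The minimax rate of multi-view density estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the minimax $L^1$ risk for mixtures of $k$ product densities on $[0,1]^d$ with $L$-Lipschitz factors. For every fixed $d\ge2$, our bounds match up to constants, simultaneously for all sample sizes $n$, all $k\le\infty$ and all $L\ge2$. The risk saturates in $k$: for large $n$, an arbitrary mixture is only as hard to estimate as a family of $(L\log L)^{(d-1)/2}$ disjointly supported components would be. When $d$ grows, we show that the risk is of order $\min\{1,(kd^2L/n)^{1/3}\}$, with absolute constants, for $L\ge8$ and $k$ up to exponential in $d$. We also give a polynomial-time spectral estimator, for fixed $d$, that attains the rate $n^{-1/3}$ for every $k\le\infty$ with no logarithmic factor.

## 1. Results

Let $d\ge2$ and $L\ge2$. Let $\mathcal F_L$ be the set of $L$-Lipschitz probability densities on $[0,1]$. The multi-view class $\mathcal M_k$ consists of the densities
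$$p=\mathbb E[f_1\otimes\cdots\otimes f_d],$$
where $(f_1,\dots,f_d)$ is a random element of $\mathcal F_L^d$ taking at most $k$ values. For $k=\infty$, any Borel mixing law is allowed. Given $n$ independent samples from $p$, the minimax risk is
$$R=R(n,k,d,L)=\inf_{\hat p}\sup_{p\in\mathcal M_k}\mathbb E\|\hat p-p\|_1 .$$

### Previous results

Vandermeulen and Ledent [1] proved that some estimator has, with probability at least $1-\delta$, error at most
$$21\,d\,k^{1/3}L^{(d+3)/12}n^{-1/3}\sqrt{\log(3Ldkn)}+7\sqrt{\log(3/\delta)/(2n)}.$$
The best other results that I know are the following.

- **Dependence on $L$.** Vandermeulen [2] improved the bias estimate. Optimizing his bound gives $(kd^2L/n)^{1/3}$ up to logarithms. For countable mixtures with tail weights $O(k^{-\alpha})$, it gives $n^{-\alpha/(3\alpha+1)}$ up to logarithms.
- **Dependence on $d$.** Lyu and Yang [3] proved minimax bounds for Hölder factors that are polynomial in $d$. For Lipschitz factors and fixed $L$, they read $(n\log n)^{-1/3}\lesssim R\lesssim(kd^2/n)^{1/3}$. (I quote these exponents from memory; no proof below uses them.)
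- **Efficient estimators.** For $d=2$, Chhor, Klopp and Tsybakov [4] obtained the rate $\min\{(k/n)^{1/3},n^{-1/4}\}$ up to logarithms, with a matching lower bound. Their classes differ from $\mathcal M_k$: the upper bound assumes smoothness only of the joint density, and the lower bound allows factors that are smooth only on their supports. Tang et al. [5] treat discrete tensors of any order, with near-optimal $\ell_1$ bounds given an oracle scaling at fixed rank, or a balance condition.
- **Bounds without $k$.** The class $\mathcal M_\infty$ lies in a Sobolev ball of dominating mixed smoothness. Standard hyperbolic cross estimators therefore give $R\le C_{d,L}\,n^{-1/3}(\log n)^{(d-1)/3}$; see [6, 7] for this theory.

### New results

Write $\log_2^+x=\max\{0,\log_2x\}$, and put
$$K=L^{(d-1)/2},\qquad \ell=1+\log_2^+\min\Big\{L,\ \frac kK,\ \frac n{LK}\Big\},\qquad \varepsilon=\Big(\frac{L\,\min\{k,K\}\,\ell^{(d-1)/2}}n\Big)^{1/3}.$$

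**Theorem 1 (exact rate in each dimension).** There are constants $c_d,C_d>0$ depending only on $d$ such that, for all $n\ge1$, $1\le k\le\infty$ and $L\ge2$,
$$c_d\min\{1,\varepsilon\}\le R\le C_d\min\{1,\varepsilon\}.$$
Moreover, there is an estimator $\hat p\in\mathcal M_k$ with the following property. For every density $p$ on $[0,1]^d$ and every $\delta\in(0,1)$, with probability at least $1-\delta$,
$$\|\hat p-p\|_1\le3\inf_{p'\in\mathcal M_k}\|p-p'\|_1+C_d\,\varepsilon+3\sqrt{\log(2/\delta)/n}.\tag{1}$$

Thus the factor $k^{1/3}$ in [1–3] is necessary while $k\le K$. Beyond that point the risk grows only polylogarithmically in $k$, and then stops growing. For example, if $k\ge LK$ and $n\ge L^2K$, then $R$ is of order
$$L^{(d+1)/6}(\log L)^{(d-1)/6}\,n^{-1/3}.$$
The upper bound for $k=\infty$ also covers all Tucker models of [1] with factors in $\mathcal F_L$, whatever their rank.

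**Theorem 2 (exact rate in growing dimension).** Let $L\ge8$ and $b=\max\{2,\lfloor\sqrt L/2\rfloor\}$. There are absolute constants $c,C>0$ such that, for all $n\ge1$, $d\ge2$ and $k\le b^{d/2}$,
$$c\min\{1,(kd^2L/n)^{1/3}\}\le R\le C\min\{1,(kd^2L/n)^{1/3}\}.$$

The upper bound in Theorem 2 is essentially that of [2, 3]. The new part is the lower bound.

**Theorem 3 (an efficient estimator).** There is an explicit estimator $\tilde p$, which uses neither $k$ nor $L$, such that
$$\sup_{p\in\mathcal M_\infty}\big(\mathbb E\|\tilde p-p\|_2^2\big)^{1/2}\le C_{d,L}\,n^{-1/3}.$$
The same bound therefore holds in $L^1$. Computing $\tilde p$ takes $O_d(n^{4/3}\log^{d-1}n)$ elementary operations and $O_d(\log^dn)$ singular value decompositions of matrices with at most $n^{1/3}$ entries.

I do not determine the dependence on $d$ outside the range of Theorem 2. I also do not claim that the efficient estimator has optimal dependence on $d$ or $L$.

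## 2. Tools

We write $e=d-1$ and $A=LK$; exponentials are always written $\exp$. The symbol $\lesssim$ hides constants depending only on $d$, except in Section 6.

We use four standard results.

**(Y) Yatracos' estimator** [8, Theorem 6.3, with Hoeffding's inequality]. Given densities $p_1,\dots,p_M$, one can select $\hat p$ among them so that, for every $p$ and $\delta$, with probability at least $1-\delta$,
$$\|\hat p-p\|_1\le3\min_i\|p_i-p\|_1+4\sqrt{\log(2M^2/\delta)/(2n)}.$$
The centers of a cover of $\mathcal M_k$ can be moved into $\mathcal M_k$ by doubling the radius. So an $L^1$ cover of radius $\lesssim\varepsilon$ and log-cardinality $\lesssim n\varepsilon^2$ implies (1). Integrating (1) gives $R\lesssim\varepsilon$, since $n^{-1/2}\le\varepsilon$. Also $R\le2$ always.

**(A) Assouad's lemma** [9]. Let $p_\theta$, $\theta\in\{\pm1\}^H$, be densities. Suppose $\|p_\theta-p_{\theta'}\|_1$ is at least $\alpha$ times the Hamming distance, and $n\chi^2(p_\theta\|p_{\theta'})\le1/2$ at Hamming distance one. Then the minimax $L^1$ risk over this family is at least $c\alpha H$, with $c>0$ absolute.

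**(F) Fano's inequality** [10]. Let $\theta$ be uniform on a finite set, and let the data $X$ be drawn from $p_\theta$. If $\mathbb P(\|p_\theta-g\|_1\le t)\le\pi_0<1$ for every fixed $g$, then every estimator satisfies
$$\mathbb P(\|p_\theta-\hat p\|_1\le t)\le\frac{I(\theta;X)+\log2}{\log(1/\pi_0)}.$$

**(T) Talagrand's inequality** [11]. If $\Phi$ is convex and $\lambda$-Lipschitz on Euclidean $\mathbb R^H$, and $\theta$ is uniform on $\{\pm1\}^H$, then
$$\mathbb P(|\Phi(\theta)-\mathbb E\Phi(\theta)|\ge t)\le C\exp(-ct^2/\lambda^2)$$
with absolute constants.

We also need the bound
$$\|f\|_\infty\le\sqrt{2L}\qquad(f\in\mathcal F_L).\tag{2}$$
To see it, integrate $f(x)\ge f(x_0)-L|x-x_0|$ over a subinterval of $[0,1]$ of length $w=\sqrt{2/L}$ containing $x_0$. This gives $1\ge wf(x_0)-1$.

Finally, let $\psi$ be the piecewise linear function with values $0,-\frac12,1,-\frac12,0$ at $0,\frac14,\frac12,\frac34,1$, extended by zero. It is $6$-Lipschitz, satisfies $|\psi|\le1$, and is orthogonal to affine functions. For an interval $I=[a,a+w]$, put $\psi_I(x)=\psi((x-a)/w)$.

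## 3. Few components: proof of Theorem 2

All constants in this section are absolute unless written with $\lesssim$ or $\gtrsim$.

### Upper bound

This argument holds for all $L\ge2$ and finite $k$. Put $\epsilon_0=(kd^2L/n)^{1/3}$. We may assume $\epsilon_0\le1$, since otherwise a single center suffices.

By (2) and the usual grid construction, $\mathcal F_L$ has a sup-norm $(\epsilon_0/d)$-net of log-cardinality at most $CLd/\epsilon_0$. The simplex of weights has an $\ell_1$ $\epsilon_0$-net of size at most $(3/\epsilon_0)^k$. For densities,
$$\Big\|\bigotimes_if_i-\bigotimes_ig_i\Big\|_1\le\sum_i\|f_i-g_i\|_1.$$
Hence $\mathcal M_k$ has a $2\epsilon_0$-cover of log-cardinality at most $Ckd^2L/\epsilon_0=Cn\epsilon_0^2$.

By (Y), this proves the upper bound of Theorem 2. It also proves the upper bounds of Theorem 1 for $k\le K$, where $\ell=1$.

### Lower bound

**Proposition 4.** Let $L\ge8$, $1\le s\le d-1$ and $k'=\min\{k,b^{d-s}\}$. Then
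$$R\ge c\min\{1,(k's^2L/n)^{1/3}\}.$$
For $s=k'=1$, the same bound holds for all $L\ge2$.

The idea is to perturb $s$ factors only where they have height $1/s$. Their contributions to the $L^1$ distance then add.

*Proof.* Put $g(x)=8(\frac12-x)_+$. The class $\mathcal F_L$ contains $b$ densities with essentially disjoint supports. If $b=2$, take $g(x)$ and $g(1-x)$. Otherwise take tents on intervals of length $1/b$, whose slope is $4b^2\le L$. Their products give densities $Q_1,\dots,Q_{k'}$ on $[0,1]^{d-s}$ with essentially disjoint supports.

Set
$$B=\big\lceil\max\{(nsL^2/k')^{1/3},\,Ls\}\big\rceil,\qquad\eta=\frac L{12B}\le\frac1{12s}.$$
Split $[\frac12,1]$ into $B$ equal intervals $I$. For $\theta\in\{\pm1\}^{k'sB}$, define
$$f_{ij}=\Big(1-\frac1s\Big)g+\frac1s+\eta\sum_I\theta_{ijI}\psi_I,\qquad p_\theta=\frac1{k'}\sum_{i=1}^{k'}f_{i1}\otimes\cdots\otimes f_{is}\otimes Q_i .$$
Each $f_{ij}$ lies in $\mathcal F_L$ and is at least $1/(2s)$. When $s=k'=1$, take $Q_1=1$; then $g$ does not occur and $L\ge2$ suffices.

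The components have disjoint supports. So flipping one sign gives
$$\chi^2\le\frac1{k'}\cdot4\eta^2\cdot2s\cdot\frac1{2B}=\frac{sL^2}{36k'B^3}\le\frac1{36n}.$$

For each $(i,j,I)$, consider the set where $x_j\in I$, the other $s-1$ of the first $s$ coordinates lie in $[0,\frac12)$, and $Q_i>0$. These sets are essentially disjoint. On this set, $p_\theta$ depends only on the sign $\theta_{ijI}$.

Every $f_{ij}$ gives mass $1-\frac1{2s}$ to $[0,\frac12]$, and $(1-\frac1{2s})^{s-1}\ge\frac12$. Thus (A) applies with $\alpha=\eta\|\psi\|_1/(2k'B)$ and $H=k'sB$. It gives $R\ge cs\eta$, and
$$s\eta\ge\tfrac1{24}\min\{1,(k's^2L/n)^{1/3}\}.\qquad\square$$

Taking $s=\lfloor d/2\rfloor\ge d/3$ proves Theorem 2. Taking $s=1$ and using $b\ge\sqrt L/3$ gives
$$R\gtrsim\min\{1,(L\min\{k,K\}/n)^{1/3}\}.\tag{3}$$
This also holds for $2\le L<8$, since then $K\lesssim1$.

## 4. Many components: the upper bound

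It remains to prove the upper bounds of Theorem 1 for $k>K$. By (Y) and $\|\cdot\|_1\le\|\cdot\|_2$, the following suffices.

**Proposition 5.** Let $\epsilon_1=(A\ell^{e/2}/n)^{1/3}$. For every $k\le\infty$, the class $\mathcal M_k$ has an $L^2$ cover of radius $\lesssim\epsilon_1$ and log-cardinality $\lesssim n\epsilon_1^2$.

We split $L^2$ into frequency blocks and approximate each block by its own short sum of simple terms. The proof combines Maurey's sampling argument [12] with description lengths in the manner of Barron and Cover [13].

Rounding $L$ up to a power of $4$ enlarges the class and changes $\epsilon_1$ by a factor bounded in terms of $d$. So assume $L=4^m$ with $m\ge1$. Unmarked norms in this section are $L^2$ or Euclidean norms.

### 4.1 One factor

Let $\phi_0=1$ and $\phi_\nu(x)=\sqrt2\cos(\pi\nu x)$ for $\nu\ge1$, and write $\hat f_\nu=\langle f,\phi_\nu\rangle$. Put $N_j=2^{m+j}$. Let $V_0$ be spanned by the $\phi_\nu$ with $\nu<N_0$. For $j\ge1$, let $V_j$ be spanned by those with $N_j/2\le\nu<N_j$. With $P_j$ the projection onto $V_j$, define
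$$a_j^2=\min\Big\{\frac L{N_j},\frac{L^2}{N_j^2}\Big\}=2^{m-j-(j-m)_+},\qquad\beta_j(f)=\frac{\|P_jf\|}{a_j}.$$

**Lemma 6.** Every $f\in\mathcal F_L$ satisfies $\sum_j\beta_j(f)^2\le3$.

*Proof.* Integration by parts and Bessel's inequality give
$$\sum_\nu\nu^2\hat f_\nu^2\le L^2/\pi^2.\tag{4}$$
We also need a Gagliardo–Nirenberg type bound. Extend $f$ to an even $2$-periodic function. Since $f\ge0$, for $t>0$ we have
$$(f(x+t)-f(x))^2\le\min\{f(x),Lt\}^2+\min\{f(x+t),Lt\}^2.$$
Also $\int_0^\infty\min\{h,Lt\}^2t^{-2}dt=2Lh$ for $h\ge0$. By Parseval,
$$2\pi^2\sum_\nu\nu\hat f_\nu^2=\int_0^\infty\sum_\nu8\hat f_\nu^2\sin^2\Big(\frac{\pi\nu t}2\Big)\frac{dt}{t^2}=\int_0^\infty\!\!\int_{-1}^1\frac{(f(x+t)-f(x))^2}{t^2}\,dx\,dt\le8L.$$
If $j\ge1$ and $\phi_\nu\in V_j$, then $a_j^{-2}\le2\nu/L+4\nu^2/L^2$. Hence $\sum_{j\ge1}\beta_j^2\le12/\pi^2$. Finally, (2) gives $\beta_0^2\le\|f\|_\infty/\sqrt L\le\sqrt2$. $\square$

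### 4.2 Blocks

For $\mathbf j\in\{0,1,\dots\}^d$, put $V_{\mathbf j}=V_{j_1}\otimes\cdots\otimes V_{j_d}$. The *type* of $\mathbf j$ is the triple $(i,j,t)$, where $j$ is its largest entry, $i$ is the first position of that entry, and $t$ is the sum of the other $d-1$ entries.

Fix a type that occurs, and let $S$ be the set of indices of that type. Its *block* is $W=\bigoplus_{\mathbf j\in S}V_{\mathbf j}$. The blocks form an orthogonal decomposition of $L^2([0,1]^d)$. Put
$$N=N_j,\qquad M=K2^t(t+1)^{d-2},\qquad r=\min\{k,M\}.$$
We have $|S|\le(t+1)^{d-2}$, and also $|S|\le(j+1)^d\lesssim N$.

Call $T\in W$ *simple* if
$$T=\sum_{\mathbf j\in S}c_{\mathbf j}\,u_{1,j_1}\otimes\cdots\otimes u_{d,j_d}\tag{5}$$
for some $c\in\mathbb R^S$ and unit vectors $u_{i',j'}\in V_{j'}$, where $i'\le d$ and $j'\le j$. Then $\|T\|=\|c\|$. We use three facts.

- The vectors $c$ and $u_{i',j'}$ have total dimension at most $|S|+2dN\lesssim N$.
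- The projection $P_W$ of any product function is simple.
- Every element of $W$ is a sum of at most $M$ mutually orthogonal simple elements. Indeed, expand its component in each $V_{\mathbf j}$ in the cosine basis in all coordinates except $i$. This gives at most $K2^t$ elementary tensors for each $\mathbf j$.

Fix $p=\mathbb E[f_1\otimes\cdots\otimes f_d]\in\mathcal M_k$, and put $\rho=\mathbb E\|P_W(f_1\otimes\cdots\otimes f_d)\|$.

**Lemma 7.** $P_Wp$ is a sum of at most $2r$ simple elements whose norms sum to at most $2\rho$.

*Proof.* This is immediate if $k\le M$ or $\rho=0$. Otherwise, reweight the mixing law to write $P_Wp=\rho\,\mathbb EU$, with $U$ a random simple element of norm one. For independent copies $U_1,\dots,U_M$,
$$\mathbb E\Big\|P_Wp-\frac\rho M\sum_aU_a\Big\|^2\le\frac{\rho^2}M.$$
Fix an outcome whose remainder has norm at most $\rho/\sqrt M$. Split the remainder into at most $M$ orthogonal simple elements. By Cauchy–Schwarz, their norms sum to at most $\rho$. $\square$

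### 4.3 Coding one block

Put $\tau=\sqrt{N/n}$. An *atom of level* $h\in\{0,1,\dots\}$ is $\tau2^h$ times an expression of the form (5), with the following change. Each of the vectors $c$ and $u_{i',j'}$ now has norm at most $2$ and lies in the lattice $2^{-h}(n')^{-1/2}\mathbb Z^{n'}$, where $n'$ is its dimension.

By volume comparison, there are at most $(C2^h)^{n'}$ choices for each such vector. So there are at most $\exp(C_d(h+1)N)$ atoms of level $h$. Give each of them *length* $(C_d+3)(h+1)N$. Then the sum of $\exp(-\text{length})$ over all atoms is at most $\frac12\exp(-N)$.

A *word* $w$ is a finite, possibly empty, sequence of atoms. Its value $\operatorname{val}(w)$ is their sum, and its length $\operatorname{len}(w)$ is the sum of their lengths. A geometric series gives
$$\sum_w\exp(-\operatorname{len}(w))\le1+\exp(-N).\tag{6}$$
The words do not depend on $p$. Define
$$\operatorname{cost}_W=\min_w\big\{\|P_Wp-\operatorname{val}(w)\|^2+\operatorname{len}(w)/n\big\}.$$

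**Lemma 8.** For every $\alpha\in[\frac12,1]$,
$$\operatorname{cost}_W\lesssim n^{-1}(rN)^{1-\alpha}(\rho\sqrt{nN})^\alpha.$$

*Proof.* First let $T$ be simple with $\|T\|\le\tau2^h$. Write $T/(\tau2^h)$ in the form (5). Round every coordinate of every vector to an adjacent lattice value, independently and without bias. Each vector moves by at most $2^{-h}$, so we obtain an atom $\tilde T$ of level $h$.

Each summand is a product of independently rounded factors, so $\mathbb E\tilde T=T$. Each rounded elementary tensor has norm at most $2^d$ and has moved by at most $d2^{d-1-h}$. Since the $V_{\mathbf j}$ are orthogonal,
$$\|\tilde T-T\|\le(2^d+d2^{d-1})\tau.$$

Now let $T$ be any nonzero simple element, and put $x=\|T\|/\tau$.

- If $x>1$, round $T$ at level $\lceil\log_2x\rceil$.
- If $x\le1$, round $T/x$ at level $0$ with probability $x$, and otherwise output nothing.

In both cases the output has mean $T$. Its variance is $\lesssim\tau^2\min\{x,1\}$ and its expected length is $\lesssim N\min\{x,\sqrt x\}$.

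Apply this independently to the summands $T_a$ of Lemma 7, and concatenate the outputs. Variances add. Using $\min\{x,\sqrt x\}\le x^\alpha$ and concavity,
$$\operatorname{cost}_W\lesssim\frac Nn\sum_a\Big(\frac{\|T_a\|}\tau\Big)^\alpha\le\frac Nn(2r)^{1-\alpha}\Big(\frac{2\rho}\tau\Big)^\alpha.\qquad\square$$

### 4.4 Summing the costs

Fix $i$. For the block of type $(i,j,t)$, put
$$z=j+t-m,\qquad\kappa=\min\Big\{1,\frac k{K2^t}\Big\},\qquad\gamma=2^{-[(t-z)_++(t-em)_+]/2}.$$
Since $NK2^t=A2^z$, we have
$$rN\le A2^z(t+1)^{d-2}\kappa.\tag{7}$$

Let $\zeta_t^2$ be the sum of $\prod_{i'\ne i}\beta_{j_{i'}}(f_{i'})^2$ over all tuples $(j_{i'})_{i'\ne i}$ with sum $t$. For such a tuple,
$$\prod_{i'\ne i}a_{j_{i'}}^2\le K2^{-t-(t-em)_+}.$$
Also $Na_j^2=L2^{-(j-m)_+}$ and $t+(j-m)_+=z+(t-z)_+$. Therefore
$$\rho\sqrt N\le\sqrt{A2^{-z}}\,\gamma\,\lambda_{j,t},\qquad\text{where }\lambda_{j,t}=\mathbb E[\beta_j(f_i)\zeta_t].\tag{8}$$
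Lemma 6 gives $\sum_t\zeta_t^2\le3^e$. By Cauchy–Schwarz, for every $z$,
$$\sum_{j+t=z+m}\lambda_{j,t}\le3^{d/2}.\tag{9}$$

Let $E_z$ be the total cost of the blocks with the given $i$ and $z$. Insert (7) and (8) into Lemma 8, and use $\gamma^\alpha\le\gamma^{1-\alpha}$. Hölder's inequality and (9) then give
$$E_z\lesssim\frac An\Big(2^z\sum_t(t+1)^{d-2}\kappa\gamma\Big)^{1-\alpha}\Big(\sqrt{n/A}\;2^{-z/2}\Big)^\alpha.\tag{10}$$

Define the real number $z_*$ by $2^{z_*}=(n/A)^{1/3}\ell^{-2e/3}$. It satisfies
$$\frac An\,2^{z_*}\ell^e=\frac An\sqrt{n/A}\;2^{-z_*/2}=\epsilon_1^2.$$
We have $\kappa\gamma\le2^{-(t-u)_+/2}$, where $u=\min\{em,\ z,\ \log_2(k/K)\}$. Since $z_*\le\log_2^+(n/A)$, the definition of $\ell$ gives $u\le e\ell+|z-z_*|$. Hence
$$\sum_t(t+1)^{d-2}\kappa\gamma\lesssim\ell^e(1+|z-z_*|)^e,$$
and (10) becomes
$$E_z\lesssim\epsilon_1^2\,2^{(z-z_*)(1-3\alpha/2)}(1+|z-z_*|)^e.$$
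Take $\alpha=\frac12$ for $z\le z_*$ and $\alpha=\frac56$ for $z>z_*$. In both cases the power of two equals $2^{-|z-z_*|/4}$. Summing over $z$ and $i$ gives
$$\sum_W\operatorname{cost}_W\le C_d\,\epsilon_1^2.$$

So for each $p\in\mathcal M_k$ we can choose one word per block, with total length at most $C_dn\epsilon_1^2$ and total squared error at most $C_d\epsilon_1^2$. By (6), the number of choices with this total length is at most
$$\exp(C_dn\epsilon_1^2)\prod_W\big(1+\exp(-N)\big).$$
For each $j$ there are at most $d(ej+1)$ blocks, and they have $N\ge2^j$. Thus the product is $\lesssim1$. Since $n\epsilon_1^2\ge1$, Proposition 5 follows. $\square$

## 5. Many components: the lower bound

Put $q=\lfloor(\ell-1)/(20e)\rfloor$. If $q$ is bounded in terms of $d$, then (3) already gives the lower bound of Theorem 1. So assume $q\ge q_0$, where $q_0=q_0(d)\ge1$ is chosen below. Then
$$\min\{L,\ k/K,\ n/A\}\ge2^{20eq},\tag{11}$$
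and we must prove $R\gtrsim(Aq^{e/2}/n)^{1/3}$.

We use signed sums of bumps on boxes of equal volume and many shapes, as is classical in discrepancy theory and for mixed smoothness [6]. The main task is to realize every such sum as a perturbation inside $\mathcal M_k$. We do this with a dual form of Khintchine's inequality.

**Lemma 9.** Let $\xi^1,\dots,\xi^e$ be independent finite vectors, each consisting of four-wise independent uniform signs. Put $\xi_{\mathbf I}=\prod_i\xi^i_{I_i}$. For every real array $v$:

(a) $\mathbb E|\sum_{\mathbf I}v_{\mathbf I}\xi_{\mathbf I}|\ge3^{-e/2}\|v\|_2$.

(b) There is a function $Z$ of the signs with $|Z|\le3^{e/2}\|v\|_2$ and $\mathbb E[Z\xi_{\mathbf I}]=v_{\mathbf I}$ for all $\mathbf I$.

*Proof.* The $\xi_{\mathbf I}$ are orthonormal. Write $Y=\sum v_{\mathbf I}\xi_{\mathbf I}=\sum_I\xi^e_IY_I$, with $Y_I$ independent of $\xi^e$. By four-wise independence, Minkowski's inequality and induction on $e$,
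$$\mathbb EY^4\le3\,\mathbb E\Big(\sum_IY_I^2\Big)^2\le3\Big(\sum_I\|Y_I\|_4^2\Big)^2\le3^e\|v\|_2^4.$$
Hölder's inequality gives $\|Y\|_1\ge\|Y\|_2^3/\|Y\|_4^2$, which proves (a).

By (a), the linear functional $\xi_{\mathbf I}\mapsto v_{\mathbf I}$ has norm at most $3^{e/2}\|v\|_2$ on the span of the $\xi_{\mathbf I}$ in $L^1$. The Hahn–Banach theorem gives (b). $\square$

### 5.1 The perturbations

Let $N=\lceil\sqrt{qL}\rceil$. Let $B$ be the least power of $4$ with
$$B\ge L(n/A)^{1/3}q^{-7e/6},$$
and put $B_0=B4^{-eq}$. By (11), $N\ge4^q$ and $B_0\ge L$.

For $0\le j<q$, the *intervals of level* $j$ are those of the partition of $[0,1]$ into $4^jN$ equal parts. For $\mathbf j\in\{0,\dots,q-1\}^e$, write $|\mathbf j|=\sum_ij_i$. Partition $[0,1]^d$ into boxes
$$Q=I_1\times\cdots\times I_e\times J,$$
where $I_i$ has level $j_i$ and $J$ has length $4^{|\mathbf j|}/B$. Each of these $q^e$ partitions has $N^eB$ boxes. In total there are $H=q^eN^eB$ boxes.

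Put $\psi_{\mathbf I}=\psi_{I_1}\otimes\cdots\otimes\psi_{I_e}$ and $\psi_Q=\psi_{\mathbf I}\otimes\psi_J$.

The $\psi_Q$ are orthogonal. Indeed, bumps on distinct intervals of the same level have disjoint supports, and a bump of lower level is affine on every interval of higher level. So distinct $\psi_{\mathbf I}$ are orthogonal. For a fixed $\mathbf I$, the intervals $J$ are disjoint.

Let $c_0=c_0(d)>0$ be small, and put
$$\eta=\frac{c_0L}{Bq^{3e/2}},\qquad\sigma=\eta q^{e/2},\qquad h_\theta=\eta\sum_Q\theta_Q\psi_Q .$$
Orthogonality gives
$$\|h_\theta\|_2\le\sigma\|\theta\|_2/\sqrt H\qquad(\theta\in\mathbb R^H).\tag{12}$$
The choice of $B$ and the bound $N^e\ge q^{e/2}K$ give
$$\sigma\ge\frac{c_0}4\Big(\frac{Aq^{e/2}}n\Big)^{1/3},\qquad\frac{n\sigma^2}H\le\frac{c_0^2\,nL^2}{B^3q^{7e/2}K}\le c_0^2.\tag{13}$$

### 5.2 Realizing the perturbations as mixtures

**Lemma 10.** If $c_0$ is small enough, there is a density $p_0\ge2^{-e}$ such that
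$$p_\theta=p_0+2^{-e}h_\theta\in\mathcal M_k\qquad\text{for all }\theta\in\{\pm1\}^H.$$

*Proof.* **Step 1: the first $e$ factors.** Number the level-$0$ intervals by $\mathbb Z/N\mathbb Z$, and choose a uniform shift $t$ in this group. Call a level-$j$ interval *active* if it lies in a level-$0$ interval whose number is in
$$t+\{4^j,\dots,2\cdot4^j-1\}.$$
Since $N\ge4^q$, all active intervals, over all levels, are essentially disjoint. Exactly $16^j$ intervals of level $j$ are active. A given interval of level $j$ is active with probability $4^j/N$.

There are at most $16^q$ active intervals. Give them four-wise independent signs $\xi_I$ drawn from a sample space of size $2^{16q}$. For this standard construction, evaluate a uniformly random polynomial of degree at most $3$ over $\mathbb F_{16^q}$ at distinct points, and keep one bit of each value.

Define
$$f=\sum_{j<q}\alpha_j\sum_{I\text{ active of level }j}\xi_I\psi_I,\qquad\alpha_j=\frac L{6\cdot4^jN}.$$
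The product of the amplitude and the activation probability does not depend on $j$:
$$\omega:=\alpha_j\frac{4^j}N=\frac L{6N^2}\in\Big[\frac1{24q},\frac1{6q}\Big].$$
The function $f$ is $L$-Lipschitz, has integral zero, and satisfies $\|f\|_1\le q\omega\le1$. Consequently
$$f^{\pm}=\max\{\pm f,0\}+1-\tfrac12\|f\|_1$$
belong to $\mathcal F_L$, are at least $\frac12$, and satisfy $f^+-f^-=f$.

Take $e$ independent copies $f_1,\dots,f_e$ of this construction. Call $\mathbf I$ active if each $I_i$ is active in copy $i$.

**Step 2: the last factor.** Fix $\theta$, and write
$$h_\theta(x,y)=\sum_{\mathbf I}\psi_{\mathbf I}(x)g_{\mathbf I}(y).$$
Each $g_{\mathbf I}$ is piecewise linear, has integral zero, and vanishes on the grid $B_0^{-1}\mathbb Z$. If $\mathbf I$ has levels $\mathbf j$, then $|g_{\mathbf I}'|\le6\eta B4^{-|\mathbf j|}$.

Condition on the shifts. Exactly $16^{|\mathbf j|}$ active tuples have levels $\mathbf j$. So, for almost every $y$,
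$$\Big(\sum_{\mathbf I\text{ active}}\big(\omega^{-e}g_{\mathbf I}'(y)\big)^2\Big)^{1/2}\le(24q)^e\cdot6\eta Bq^{e/2}=6\cdot24^ec_0L.$$
If $c_0$ is small, Lemma 9(b) provides $Z(y,\xi)$, piecewise constant in $y$, such that
$$|Z|\le L/4,\qquad\mathbb E_\xi[\xi_{\mathbf I}Z(y,\xi)]=\omega^{-e}g_{\mathbf I}'(y)\quad\text{for all active }\mathbf I.$$

Let $G_0(y)=\int_0^yZ$. Subtract from $G_0$ its piecewise linear interpolant on the grid $B_0^{-1}\mathbb Z$, and call the result $G_1$. It is $L/2$-Lipschitz and vanishes on the grid. Hence $|G_1|\le L/(4B_0)\le\frac14$. Put $G=G_1-\int_0^1G_1$. Then $1\pm G\in\mathcal F_L$.

Both corrections are linear and fix every $g_{\mathbf I}$. Therefore
$$\mathbb E_\xi[\xi_{\mathbf I}G]=\omega^{-e}g_{\mathbf I}\qquad\text{for all active }\mathbf I.$$
Averaging over the shifts as well, we obtain
$$\mathbb E[f_1\otimes\cdots\otimes f_e\otimes G]=\sum_{\mathbf I}\Big(\prod_{i=1}^e\alpha_{j_i}\frac{4^{j_i}}N\Big)\omega^{-e}\,\psi_{\mathbf I}\otimes g_{\mathbf I}=h_\theta.\tag{14}$$

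**Step 3: positivity.** Take further independent uniform signs $s_1,\dots,s_e$, and define
$$p_\theta=\mathbb E\big[f_1^{s_1}\otimes\cdots\otimes f_e^{s_e}\otimes(1+s_1\cdots s_eG)\big],\qquad p_0=\mathbb E\big[f_1^{s_1}\otimes\cdots\otimes f_e^{s_e}\otimes1\big].$$
The density $p_0$ does not depend on $\theta$ and is at least $2^{-e}$. Since $\mathbb E_{s_i}[s_if_i^{s_i}]=f_i/2$, equation (14) gives $p_\theta=p_0+2^{-e}h_\theta$.

All factors lie in $\mathcal F_L$. By (11), the number of components is at most
$$(2N2^{16q})^e\le K\big(4\sqrt q\,2^{16q}\big)^e\le K2^{20eq}\le k.\qquad\square$$

### 5.3 Conclusion

Let $\theta$ be uniform on $\{\pm1\}^H$. At any point, at most $q^e$ of the $\psi_Q$ are nonzero. Lemma 9(a) for a single sign vector, followed by Cauchy–Schwarz, gives
$$\mathbb E\|h_\theta\|_1\ge\frac\eta{\sqrt3}\int\Big(\sum_Q\psi_Q^2\Big)^{1/2}\ge\frac{\eta q^{-e/2}}{\sqrt3}\int\sum_Q|\psi_Q|=c_1\sigma,$$
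where $c_1=\|\psi\|_1^d/\sqrt3$.

Fix $g\in L^1$ and put $\Phi(\theta)=\|h_\theta-g\|_1$. By the symmetry $\theta\mapsto-\theta$ and the triangle inequality, $\mathbb E\Phi\ge c_1\sigma$. The function $\Phi$ is convex, and it is $\sigma/\sqrt H$-Lipschitz by (12). So (T) gives
$$\mathbb P(\|h_\theta-g\|_1\le c_1\sigma/2)\le C\exp(-c_2H).$$
Here $c_2>0$ depends on $d$ but not on $c_0$.

By Lemma 10, (12) and (13),
$$I(\theta;X)\le n\max_\theta\chi^2(p_\theta\|p_0)\le n\sigma^2\le c_0^2H.$$
By (F), every estimator therefore satisfies
$$\mathbb P\big(\|\hat p-p_\theta\|_1\le2^{-d}c_1\sigma\big)\le\frac{c_0^2H+\log2}{c_2H-\log C}\le\frac12,$$
provided $c_0^2\le c_2/4$ and $H$ is large in terms of $d$. Since $H\ge q\ge q_0$, a suitable $q_0(d)$ ensures the latter.

Thus $R\gtrsim\sigma\gtrsim(Aq^{e/2}/n)^{1/3}$ by (13). This completes the proof of Theorem 1. $\square$

## 6. The efficient estimator: proof of Theorem 3

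In this section, $\lesssim$ hides constants depending on $d$ and $L$. We write $\|\cdot\|_F$, $\|\cdot\|_{\rm op}$ and $\|\cdot\|_*$ for the Frobenius, operator and nuclear norms. We write $[T]_r$ for the singular value decomposition of $T$ truncated to rank at most $r$.

### Definition

Let $U_0=\{0\}$ and $U_j=\{2^{j-1},\dots,2^j-1\}$ for $j\ge1$. For $\mathbf j\in\{0,1,\dots\}^d$, arrange the cosine coefficients of $p$ with frequencies in $U_{j_1}\times\cdots\times U_{j_d}$ as a matrix $T_{\mathbf j}$. The rows correspond to one coordinate with the largest $j_i$, and the columns to all other coordinates.

Let its size be $n_1\times n_2$, and let $\hat T_{\mathbf j}$ be the matrix of empirical coefficients. Put
$$D=2^{|\mathbf j|}\ge n_1n_2,\qquad\mu=\min\{n_1,n_2\},\qquad t=\sqrt{n/D^3}.$$
The estimator $\tilde p$ has coefficient matrices
$$\tilde T_{\mathbf j}=\begin{cases}0,&t<1,\\ [\hat T_{\mathbf j}]_r\ \text{ with }r=\lceil t\mu^{1/4}\rceil,&1\le t<\mu^{1/4},\\ \hat T_{\mathbf j},&t\ge\mu^{1/4}.\end{cases}$$
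Only blocks with $D\le n^{1/3}$ are used. There are $O_d(\log^dn)$ of them, containing $O_d(n^{1/3}\log^{d-1}n)$ coefficients in total. This gives the stated computational cost.

### Signal

By (4), each $f\in\mathcal F_L$ satisfies $\sum_j4^j\sum_{\nu\in U_j}\hat f_\nu^2\le1+L^2$. For a product density, every $T_{\mathbf j}$ has rank at most one. By convexity, all $p\in\mathcal M_\infty$ satisfy
$$\sum_{\mathbf j}4^{|\mathbf j|}\|T_{\mathbf j}\|_F^2\lesssim1,\qquad\|T_{\mathbf j}\|_*\lesssim1/D.\tag{15}$$
In particular, the discarded blocks contribute $\lesssim n^{-2/3}$ to the squared error.

### Noise

Fix a block with $D\le n^{1/3}$, and drop the subscript. Write
$$\Delta=\hat T-T=\frac1n\sum_{a=1}^nZ_a,\qquad Z_a=u(X_a)v(X_a)^\top-T.$$
Here $u$ and $v$ are vectors of orthonormal functions, with $\|u\|^2\lesssim n_1$ and $\|v\|^2\lesssim n_2$ pointwise. Thus $\|Z_a\|_F^2\lesssim D$, and $\mathbb E\|\Delta\|_F^2\lesssim D/n$.

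By (2), $\|p\|_\infty\lesssim1$. Therefore
$$\mathbb EZZ^\top\preceq\mathbb E[\|v\|^2uu^\top]\preceq Cn_2I,\qquad\mathbb EZ^\top Z\preceq Cn_1I.$$
It follows that $\operatorname{tr}[(\mathbb EZZ^\top)^2]$ and $\operatorname{tr}[(\mathbb EZ^\top Z)^2]$ are both $\lesssim D^2/\mu$.

Expand $\mathbb E\operatorname{tr}[(\Delta\Delta^\top)^2]$. Only terms whose four sample indices are all equal, or form two pairs, survive. Two of the pairings give the traces above. The third satisfies
$$\mathbb E\operatorname{tr}[(Z_1Z_2^\top)^2]\le\mathbb E\|Z_1Z_2^\top\|_F^2=\operatorname{tr}[(\mathbb EZ^\top Z)^2].$$
Since $\mu\le n$, we conclude that
$$\mathbb E\|\Delta\|_{\rm op}^2\le\big(\mathbb E\operatorname{tr}[(\Delta\Delta^\top)^2]\big)^{1/2}\lesssim\Big(\frac{D^2}{n^3}+\frac{D^2}{\mu n^2}\Big)^{1/2}\lesssim\frac D{n\sqrt\mu}.\tag{16}$$

### Truncation

The $(r+1)$st singular value of $T$ is at most $\|T\|_*/r$. Hence $\|T-[T]_r\|_F^2\le\|T\|_*^2/r$.

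By Weyl's inequality, $[\hat T]_r-[T]_r$ has operator norm at most $2\|\Delta\|_{\rm op}+2\|T\|_*/r$. Its rank is at most $2r$. Therefore
$$\|[\hat T]_r-T\|_F^2\lesssim r\|\Delta\|_{\rm op}^2+\|T\|_*^2/r.$$
With $r=\lceil t\mu^{1/4}\rceil$, equations (15) and (16) bound the expectation by a constant times $(D/n)\,t\mu^{-1/4}$. So every retained block, truncated or not, satisfies
$$\mathbb E\|\tilde T-T\|_F^2\lesssim\frac Dn\min\{1,t\mu^{-1/4}\}\le\frac Dn\big(t\mu^{-1/4}\big)^{1/3}=n^{-5/6}D^{1/2}\mu^{-1/12}.$$

If the second largest entry of $\mathbf j$ is $h$, then $\mu\ge2^{h-1}$. For a given value of $|\mathbf j|$, at most $d(h+1)^{d-1}$ indices have second largest entry $h$. Thus the sum of $\mu^{-1/12}$ over the blocks with a given $D$ is $\lesssim1$.

Summing over dyadic $D\le n^{1/3}$ and adding the discarded blocks gives
$$\mathbb E\|\tilde p-p\|_2^2\lesssim n^{-5/6}n^{1/6}+n^{-2/3}\lesssim n^{-2/3}.\qquad\square$$

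The function $\tilde p$ integrates to one but may take negative values. Replacing it by $\tilde p_+/\int\tilde p_+$ gives a density and at most doubles the $L^1$ error.
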